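\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\widetilde{\lambda}}
\newcommand{\hLa}{\widehat{\Lambda}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Adding two parts to an integer partition\\
and the equivalence of partition ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

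\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yakubovich's theorem which transfers joint limit
distributions of monotone functionals from the grand canonical ensemble of
integer partitions to the uniform measure on partitions of $n$. By counting
pairs of parts with a prescribed sum, we show that the uniform measures are
almost stochastically increasing in $n$. The theorem then follows from the
uniqueness of the Laplace transform. The partition growth process, the local
limit theorem and the renewal theory used in the original proof are not needed.
\end{abstract}

\section{Introduction}

An integer partition $\la$ is a finite multiset of positive integers, called its
parts. It is determined by the counts $C_k(\la)$ of parts equal to $k$, and its
\textit{weight} is $N(\la)=\sum_k kC_k(\la)$. Let $\CP$ be the set of all
partitions. Those of weight $n$ form the \textit{level} $\CP_n$, which has $p(n)$
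elements and carries the uniform measure
\[
M_n(\CB)=\frac{|\CB\cap\CP_n|}{p(n)},\qquad \CB\subset\CP .
\]
We write $\mu\preccurlyeq\la$ if $C_k(\mu)\le C_k(\la)$ for all $k$. A set
$\CB\subset\CP$ is an \textit{upper order ideal} if $\mu\in\CB$ and
$\mu\preccurlyeq\la$ imply $\la\in\CB$, that is, if $\CB$ is closed under adding
parts.

Since the work of Fristedt \cite{Fristedt}, the measure $M_n$ has usually been
studied through a mixture of uniform measures which makes the counts $C_k$
independent. In Vershik's terminology \cite{Vershik} this mixture is the grand
canonical ensemble. To return from it to $M_n$ one has to condition on the rare
event $N=n$, and the two ensembles are called \textit{equivalent} for a
functional if its limit distribution survives this conditioning. For a
functional with an explicit generating function, equivalence can often be
checked by Fourier inversion; see \cite{Li-Zhao} for a recent example.

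A general sufficient condition for equivalence, valid for vectors of
$\preccurlyeq$-monotone functionals, is the principal result of Yakubovich's
paper \cite[Th.~7.2]{Yak}. The proof given there, which is the only one we know
of, rests on a Markovian growth process on partitions. It uses the exact
transition probabilities of this process and their asymptotics, a local limit
theorem for $N$, and a comparison with renewal processes showing that visits to
two distant levels are asymptotically independent.

Matters are much easier in models where the conditional distributions increase
stochastically with the conditioning variable. Conditioning on a point can then
be squeezed between conditionings on two nearby intervals. Such monotonicity is
the basis of Nerman's conditional limit theorem \cite{Nerman} (see also Janson
\cite{Janson}) and of Johansson's de-Poissonization lemma \cite{Johansson}, and
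\cite{Yak} also remarks that an inequality between adjacent levels would
simplify the proof. For the order $\preccurlyeq$, however, monotonicity fails for
all $0<l<m$: the ideal of partitions having a part not exceeding $l$ has full
measure under $M_l$ but not under $M_m$.

\smallskip

In this paper we show that it fails only slightly, and obtain from this a short
proof of Yakubovich's theorem. Fix $h$ of order $\sqrt n$ and add to a uniform
partition of $n$ two random parts with sum $h$. A typical partition of $n+h$
arises in this way from about $\sqrt n$ partitions, and a second moment
calculation shows that the result is uniform up to an error $O(n^{-1/4})$. So
moving up by $\delta n^{3/4}$ levels costs $O(\delta)$. Since $n^{3/4}$ is the
scale on which $N$ fluctuates in the grand canonical ensemble, this is just what
the squeezing argument needs.

Several ingredients are borrowed. The reduction to upper order ideals and the use
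of a delayed time come from \cite{Yak}. Double counting followed by the
Cauchy--Schwarz inequality is the usual way to compare a model with a planted
substructure to the uniform one. Combining a one-sided bound on increments with a
uniqueness theorem for Gaussian averages is the classical scheme behind Schmidt's
Tauberian theorem for Borel summability, see \cite[Ch.~VI]{Korevaar}. Our
contribution is to observe that adding two parts provides the Tauberian
condition. Besides Euler's product, the only fact about partitions which the
proof quotes is the Hardy--Ramanujan formula \cite{HR}, \cite[Ch.~5]{Andrews},
also used in \cite{Yak}. We need it in the form
\begin{equation}\label{HR}
p(m)=\frac{\ee^{2c\sqrt m}}{4\sqrt3\,m}\bigl(1+O(m^{-1/2})\bigr),
\quad m\to\infty,\qquad\text{where } c:=\frac{\pi}{\sqrt6}.
\end{equation}

\smallskip

Section~\ref{sec:gce} recalls the grand canonical measures, and
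Section~\ref{sec:levels} compares the uniform measures on different levels. The
equivalence theorem (Theorem~\ref{th:equivalence}) is stated and proved in
Section~\ref{sec:equiv}, and two remarks follow in Section~\ref{sec:remarks}.
Appendix~\ref{sec:app}, on which nothing else depends, gives a direct derivation
of the description of the growth chain in \cite[Th.~3.5]{Yak}.

\section{Mixtures of uniform measures}\label{sec:gce}

For $t>0$ the \textit{grand canonical measure} $\BP_t$ on $\CP$ is given by
\begin{equation}\label{Pt}
\BP_t\{\la\}=\ee^{-tN(\la)-F(t)},\qquad
F(t)=\log\sum_{\la\in\CP}\ee^{-tN(\la)}=-\sum_{k=1}^\infty\log(1-\ee^{-kt}),
\end{equation}
and $\BE_t$ denotes the corresponding expectation. The function $F$ is a convex
decreasing bijection of $(0,\infty)$ onto itself. Conditioning $\BP_t$ on $N=m$
gives $M_m$. Under $\BP_t$ the counts $C_k$ are independent, with
$\BP_t[C_k\ge r]=\ee^{-ktr}$. They can therefore be realized for all $t$ at once
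as $\lfloor\eps_k/(kt)\rfloor$, with independent standard exponential $\eps_k$.
This shows that
\begin{equation}\label{monotone}
\BP_t(\CB)\text{ does not increase in $t$ if $\CB$ is an upper order ideal.}
\end{equation}

The expressions
\[
-t^2F'(t)=t\sum_{k=1}^\infty\frac{kt}{\ee^{kt}-1},\qquad
t^3F''(t)=t\sum_{k=1}^\infty\Bigl(\frac{kt/2}{\sinh(kt/2)}\Bigr)^2
\]
are Riemann sums for two functions which decrease from $1$ to $0$ on $(0,\infty)$
and have integrals $c^2$ and $2c^2$. Hence
\begin{equation}\label{F-asymp}
\frac{c^2}{t^2}-\frac1t\le -F'(t)\le\frac{c^2}{t^2};\qquad
F''(t)\sim\frac{2c^2}{t^3},\quad F(t)\sim\frac{c^2}{t}\quad\text{as }t\downarrow0,
\end{equation}
where the last relation follows by integrating the first. Put
\[
t_n:=\frac{c}{\sqrt n},\qquad s_n:=F(t_n)\sim c\sqrt n,\qquad
W_n:=\frac{N-n}{n^{3/4}}.
\]
We use Fristedt's central limit theorem for the weight in the following form.

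\begin{lemma}\label{lem:clt}
For every real $\theta$, $\BE_{t_n}\ee^{-\theta W_n}\to\ee^{\theta^2/c}$ as
$n\to\infty$. Consequently, the distribution of $W_n$ under $\BP_{t_n}$ converges
weakly to the centered normal distribution $\Phi$ with variance $2/c$.
\end{lemma}

\begin{proof}
By Taylor's formula, for large $n$ and some $\xi_n\sim t_n$,
\[
\log\BE_{t_n}\ee^{-\theta W_n}
=\theta n^{1/4}+F(t_n+\theta n^{-3/4})-F(t_n)
=\theta\,\frac{n+F'(t_n)}{n^{3/4}}+\frac{\theta^2F''(\xi_n)}{2n^{3/2}}.
\]
By \eqref{F-asymp} the first term is $O(n^{-1/4})$ and the second tends to
$\theta^2/c$.
\end{proof}

\section{Comparison of levels}\label{sec:levels}

The next lemma is our substitute for the monotonicity of $M_n$ in $n$.

\begin{lemma}\label{lem:levels}
There is an absolute constant $K$ such that for all sufficiently large $n$, all
upper order ideals $\CB$ and all integers $l,m\in[n/2,2n]$ with $m-l\ge\sqrt n$,
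\begin{equation}\label{levels}
M_l(\CB)-M_m(\CB)\le K\,\frac{m-l}{n^{3/4}}.
\end{equation}
\end{lemma}

\begin{proof}
Every integer not less than $\sqrt n$ is a sum of integers from
$[\sqrt n,3\sqrt n]$, and inequalities \eqref{levels} for consecutive intervals
add up. So we may assume that $h:=m-l\in[\sqrt n,3\sqrt n]$, and it suffices to
bound the left-hand side from above by $O(n^{-1/4})$. All implied constants in
this proof are absolute.

Let $r=\lfloor(h-1)/2\rfloor$. The pairs $\{k,h-k\}$, $k=1,\dots,r$, consist of
$2r$ distinct numbers. Let $T(\la)$ count those pairs for which both members are
parts of $\la$, and let $\BE$ and $\Var$ refer to the measure $M_m$. Adding a
given pair is a bijection from $\CP_l$ to the set of partitions of $m$ containing
this pair, and it maps elements of $\CB$ to elements of $\CB$. Summing over the
pairs, we get
\begin{equation}\label{first}
\BE T=\frac{r\,p(m-h)}{p(m)},\qquad
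\BE[T\one_\CB]\ge\frac{r\,|\CB\cap\CP_l|}{p(m)}=M_l(\CB)\,\BE T.
\end{equation}
In the same way, exactly $p(m-2h)$ partitions of $m$ contain two given pairs. By
\eqref{HR},
\[
\frac{p(m-j)}{p(m)}=\ee^{-cj/\sqrt m}\bigl(1+O(n^{-1/2})\bigr),
\qquad 0\le j\le6\sqrt n,
\]
because $2\sqrt{m-j}-2\sqrt m=-j/\sqrt m+O(n^{-1/2})$ in this range. Taking $j=h$
and $j=2h$, we see that $\BE T$ has exact order $\sqrt n$ and
\[
\BE[T(T-1)]=\frac{r(r-1)\,p(m-2h)}{p(m)}=(\BE T)^2\bigl(1+O(n^{-1/2})\bigr).
\]
Thus $\Var T=O(\sqrt n)$. Now \eqref{first} and the Cauchy--Schwarz inequality
give
\[
M_l(\CB)-M_m(\CB)\le\frac{\BE[(T-\BE T)\one_\CB]}{\BE T}
\le\frac{\sqrt{\Var T}}{\BE T}=O(n^{-1/4}).\qedhere
\]
\end{proof}

\section{Equivalence of ensembles}\label{sec:equiv}

As in \cite{Yak}, we state the theorem in terms of the parameter $s=F(t)$. Let
$\tla(s)$ be a random partition with distribution $\BP_{F^{-1}(s)}$, and let
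$\Lambda(n)$ have distribution $M_n$. A positive measurable function $b$ is
\textit{regularly varying} if, for some real $\rho$ and all $x>0$,
$b(xs)/b(s)\to x^\rho$ as $s\to\infty$. This convergence is locally uniform in
$x$ \cite[Th.~1.5.2]{BGT}, so
\begin{equation}\label{rv}
b(s')/b(s)\to1\qquad\text{if }s\to\infty\text{ and }s'/s\to1 .
\end{equation}

\begin{thm}[cf.\ {\cite[Th.~7.2]{Yak}}]\label{th:equivalence}
Let $X_1,\dots,X_d:\CP\to\BR$ be non-decreasing with respect to $\preccurlyeq$.
Let $a_i$ be real functions and $b_i$ positive regularly varying functions such
that
\begin{equation}\label{gc-limit}
\Bigl(b_i(s)\bigl(X_i(\tla(s))-a_i(s)\bigr)\Bigr)_{i=1}^d
\xrightarrow{\ \mathrm d\ }Z=(Z_1,\dots,Z_d),\qquad s\to\infty.
\end{equation}
Suppose that for some function $u$ with $\liminf_{s\to\infty}u(s)>0$ and
$u(s)=o(\sqrt s)$,
\begin{equation}\label{slow}
b_i(s)\bigl(a_i(s)-a_i(s-u(s)\sqrt s)\bigr)\to0,\qquad s\to\infty,\quad i=1,\dots,d.
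\end{equation}
Then
\[
\Bigl(b_i(s_n)\bigl(X_i(\Lambda(n))-a_i(s_n)\bigr)\Bigr)_{i=1}^d
\xrightarrow{\ \mathrm d\ }Z,\qquad n\to\infty.
\]
\end{thm}

\begin{remark*}
The statement in \cite{Yak} has the same conclusion. It assumes in addition that
the $a_i$ are regularly varying, that $u(s)\to\infty$ and that $u(s)=o(s^{1/4})$.
\end{remark*}

We deduce the theorem from the corresponding statement about events.

\begin{proposition}\label{prop:ideals}
Let $\CB_n$ be upper order ideals, and let $t_n'$ satisfy
$\liminf n^{3/4}(t_n'-t_n)>0$. If $\BP_{t_n}(\CB_n)$ and $\BP_{t_n'}(\CB_n)$
converge to the same limit $G$, then $M_n(\CB_n)\to G$.
\end{proposition}

\begin{proof}
We first show that $\CB_n$ is asymptotically independent of $W_n$. Consider the
measures $\nu_n(A):=\BP_{t_n}(\CB_n\cap\{W_n\in A\})$ on $\BR$. Choose $\eta>0$
such that $t_n+\eta n^{-3/4}\le t_n'$ for large $n$. By \eqref{Pt},
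\eqref{monotone} and Lemma~\ref{lem:clt},
\begin{equation}\label{laplace}
\int\ee^{-\theta x}\,\nu_n(\dd x)
=\BP_{t_n+\theta n^{-3/4}}(\CB_n)\;\BE_{t_n}\ee^{-\theta W_n}
\to G\,\ee^{\theta^2/c},\qquad 0\le\theta\le\eta .
\end{equation}
By the same lemma, the integral on the left stays bounded as $n\to\infty$ for
every real $\theta$. Hence the sequence $(\nu_n)$ is tight and, by uniform
integrability, along any weakly convergent subsequence these integrals converge
to those of the limit measure $\nu$. The Laplace transform of $\nu$ is thus
finite on $\BR$, and so it is an entire function. By \eqref{laplace} it agrees
with the Laplace transform of $G\Phi$ on $[0,\eta]$, hence in the whole complex
plane. Therefore $\nu=G\Phi$, and $\nu_n\to G\Phi$ weakly. It follows that for
every interval $I$ of positive length
\begin{equation}\label{intervals}
\BP_{t_n}[\CB_n\mid W_n\in I]=\frac{\nu_n(I)}{\BP_{t_n}[W_n\in I]}\to G .
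\end{equation}

The left-hand side of \eqref{intervals} is a convex combination of the numbers
$M_m(\CB_n)$ with $m\in n+n^{3/4}I$. Fix $\delta>0$ and take
$I=[-2\delta,-\delta]$ and $I=[\delta,2\delta]$. For large $n$,
Lemma~\ref{lem:levels} compares each of these levels $m$ with the level $n$, and
gives
\[
\BP_{t_n}\bigl[\CB_n\bigm|W_n\in[-2\delta,-\delta]\bigr]-2K\delta
\le M_n(\CB_n)\le
\BP_{t_n}\bigl[\CB_n\bigm|W_n\in[\delta,2\delta]\bigr]+2K\delta .
\]
It remains to let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equivalence}]
Fix $z\in\BR^d$ such that $\BP[Z_i=z_i]=0$ for all $i$, and put
\[
\CB_n:=\bigl\{\la\in\CP: b_i(s_n)\bigl(X_i(\la)-a_i(s_n)\bigr)>z_i
\text{ for all }i\bigr\},\qquad
G:=\BP[Z_i>z_i\text{ for all }i].
\]
It suffices to prove that $M_n(\CB_n)\to G$ for every such $z$. The sets $\CB_n$
are upper order ideals, and $\BP_{t_n}(\CB_n)\to G$ by \eqref{gc-limit}.

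Let $s_n':=s_n-u(s_n)\sqrt{s_n}$, so that $s_n'\sim s_n$, and let
$t_n':=F^{-1}(s_n')$. In the identity
\[
b_i(s_n)\bigl(X_i-a_i(s_n)\bigr)
=\frac{b_i(s_n)}{b_i(s_n')}\cdot b_i(s_n')\bigl(X_i-a_i(s_n')\bigr)
-b_i(s_n)\bigl(a_i(s_n)-a_i(s_n')\bigr)
\]
the fraction tends to $1$ by \eqref{rv}, and the last term tends to $0$ by
\eqref{slow}. So \eqref{gc-limit}, taken along $s_n'$, gives
$\BP_{t_n'}(\CB_n)\to G$ as well. Finally, $t_n'>t_n$ for large $n$, and the
convexity of $F$ together with \eqref{F-asymp} yields
\[
u(s_n)\sqrt{s_n}=F(t_n)-F(t_n')\le -F'(t_n)\,(t_n'-t_n)\le n\,(t_n'-t_n).
\]
Since $\sqrt{s_n}\sim\sqrt c\,n^{1/4}$, we get $\liminf n^{3/4}(t_n'-t_n)>0$, and
Proposition~\ref{prop:ideals} applies.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The gap between $t_n$ and $t_n'$ in Proposition~\ref{prop:ideals} cannot be made
smaller. If $t_n'-t_n=o(n^{-3/4})$, then the density of $\BP_{t_n'}$ with respect
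to $\BP_{t_n}$ tends to $1$ in probability. The probability of the ideal
$\{N>n\}$ then tends to $1/2$ under both measures, while under $M_n$ it is zero.

If $G$ is $0$ or $1$, the assumption on $\BP_{t_n'}$ can be omitted. Indeed, for
$t_n'=t_n+n^{-3/4}$ the density just mentioned is
$\ee^{-W_n}/\BE_{t_n}\ee^{-W_n}$, which is bounded in $L^2(\BP_{t_n})$ by
Lemma~\ref{lem:clt}. So the assumption follows from the Cauchy--Schwarz
inequality. Thus a monotone property which holds with probability tending to $1$
under $\BP_{t_n}$ does so under $M_n$ too, however slow the convergence is.

\appendix
\section{The backward jump chain}\label{sec:app}

The growth process of \cite{Yak} was not used above, but it is of interest in its
own right. Here we keep its construction and shorten the derivation of its jump
chain, computing probabilities of paths instead of applying a time reversal
theorem.

Let $\eps_{k,j}$, $k,j\ge1$, be independent standard exponential variables, and
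define $\la(t)$, $t>0$, by $C_k(\la(t))=\min\{r\ge0:\eps_{k,r+1}\le kt\}$. Then
$\la(t)$ has distribution $\BP_t$. Almost surely it is non-increasing in the
order $\preccurlyeq$, it is empty for large $t$, and $C_1(\la(t))\to\infty$ as
$t\downarrow0$. So its distinct values form an infinite sequence
$\varnothing=\hLa_0\prec\hLa_1\prec\cdots$. The values taken on $[\tau,\infty)$
form a finite initial segment, which exhausts the sequence as $\tau\downarrow0$.
This is the convergence assertion of \cite[Th.~3.5]{Yak}, and the remaining
assertions are as follows.

\begin{thm}[{\cite[Cor.~3.3 and Th.~3.5]{Yak}}]
The sequence $(\hLa_j)_{j\ge0}$ visits each partition of $n$ with the same
probability $g(n)$, where $g(0)=1$ and
\[
g(n)=\frac{8\sqrt3\,\pi n\sinh(\pi x/6)}{x\,(2\cosh(\pi x/3)-1)},\qquad
x=\sqrt{24n-1},\quad n\ge1 .
\]
It is a Markov chain which adds to a partition of $n$ exactly $r$ parts of size
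$k$ with probability $k\,g(n+kr)/\bigl((n+kr)\,g(n)\bigr)$, for $k,r\ge1$.
\end{thm}

\begin{proof}
Condition on the trajectory up to time $t$, with $\la(t)=\la\in\CP_n$, $n\ge1$.
The residual times $\eps_{k,j}/k-t$, $j\le C_k(\la)$, are then independent and
exponential with rates $k$, which sum to $n$. If the one with index $(k,j)$
expires first, $C_k$ drops to $j-1$. So $\la(t)$ is a Markov process which stays
at $\la$ for a mean time $1/n$ and then loses $r$ parts of size $k$ with
probability $k/n$, for each $k$ and each $1\le r\le C_k(\la)$.

Since the process never returns to a state, the probability that it is at $\la$
at some time in $[\tau,\infty)$ equals $n$ times the mean time it spends at $\la$
during this period. Letting $\tau\downarrow0$, we find the visit probability
\[
g(n)=n\int_0^\infty\ee^{-nt-F(t)}\,\dd t .
\]
Let $\la^0=\varnothing$, and let $\la^j$ be obtained from $\la^{j-1}$ by adding
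one or more parts of size $k_j$. The sequence $(\hLa_j)$ begins with
$\la^0,\dots,\la^m$ exactly when $\la(t)$ visits $\la^m$ and then descends along
this path. This event has probability
$g(N(\la^m))\prod_{j=1}^m k_j/N(\la^j)$. The ratio of these expressions for $m+1$
and $m$ gives both the Markov property and the transition probabilities.

To evaluate $g(n)$, integrate Euler's pentagonal series
$\ee^{-F(t)}=\sum_{k\in\BZ}(-1)^k\ee^{-tk(3k+1)/2}$ \cite[Cor.~1.7]{Andrews} term
by term, which is allowed because the resulting series converges absolutely.
Using the expansion $\pi/\sin\pi z=\sum_{k\in\BZ}(-1)^k/(k+z)$, we obtain
\[
g(n)=\sum_{k\in\BZ}\frac{24n\,(-1)^k}{(6k+1)^2+x^2}
=\frac{24n}{x}\operatorname{Im}\sum_{k\in\BZ}\frac{(-1)^k}{6k+1-\ii x}
=\frac{4\pi n}{x}\operatorname{Im}\frac1{\sin\bigl(\pi(1-\ii x)/6\bigr)}.
\]
This is the stated value, since
$\sin(\frac\pi6-\ii y)=\frac12(\cosh y-\ii\sqrt3\sinh y)$ has squared modulus
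$\frac14(2\cosh2y-1)$.
\end{proof}

\end{document}
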